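\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{Ultraproducts and almost commuting Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elek and Grabowski asked whether Hermitian or unitary matrices that almost commute in the rank metric are close to commuting matrices of the same type. We show that this can fail for two matrices whose commutator has rank two, and we use a compactness argument to determine exactly when it holds. The same argument classifies almost commuting Hermitian tuples up to unitary equivalence and perturbations of small rank.
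\end{abstract}

\maketitle

\section{Introduction}
\label{introduction:section}

Matrices that almost commute need not be close to matrices that commute. In the operator norm, Lin \cite{lin} showed that two almost commuting Hermitian contractions are close to a commuting Hermitian pair, while Voiculescu \cite{voiculescu} found a counterexample for unitaries. In the unitary case a winding number turned out to be the only obstruction \cite{elp,gong:lin}. In this paper we solve the corresponding problem for the rank metric, for any number of matrices.

For an $n \times n$ matrix $X$, write $\rk X = (\rank X)/n$. By a \emph{tuple} we will mean a sequence $A = (A_1, \ldots, A_d)$ of Hermitian matrices of the same size. Say that $A$ is \emph{$\delta$-commuting} if $\rk(A_s A_t - A_t A_s) \leq \delta$ for all $s$ and $t$, and set $\dist(A,B) = \max_t \rk(A_t - B_t)$. Elek and Grabowski \cite{elek:grabowski} proved that Hermitian or unitary matrices that almost commute in this sense are close to commuting matrices, uniformly in $n$. The matrices they produce need not be Hermitian or unitary, and they asked whether the type can be preserved \cite[Remark 2]{elek:grabowski}. As far as we know, this has remained open.

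The answer is governed by inertia. If $H$ is Hermitian, let $\iota_+(H)$ and $\iota_-(H)$ be the proportions of its eigenvalues that are positive and negative, and let $\sg H = \iota_+(H) - \iota_-(H)$ be its normalized signature. Given a real polynomial $f = \sum c_\alpha x^\alpha$ in $d$ variables, let $f(A)$ be the Hermitian part of $\sum c_\alpha A^\alpha$, where $A^\alpha = A_1^{\alpha_1} \cdots A_d^{\alpha_d}$. Define
\begin{equation}
\label{mu:eq}
\mu_A(f_1, \ldots, f_m) = 2^{-m} \sum_{a \in \{1,2\}^m} \sg \big( (f_1^{a_1} \cdots f_m^{a_m})(A) \big).
\end{equation}
When $A$ is commuting, this is the proportion of joint eigenvalues at which all the $f_j$ are positive. We will see that it can be close to $-1/2$ for a pair whose commutator has rank two, so the question has a negative answer (Theorem~\ref{example:theorem}). Our main result is that nothing else can go wrong: an almost commuting tuple is close to a commuting Hermitian tuple if and only if the numbers $\mu_A(f_1, \ldots, f_d)$ are almost nonnegative for polynomials of bounded degree (Theorem~\ref{criterion:theorem}). We also show that the signatures $\sg f(A)$ determine $A$ up to unitary equivalence and a perturbation of small rank (Theorem~\ref{orbit:theorem}), and that the question has a positive answer for bounded tuples with a nondegenerate limiting distribution (Theorem~\ref{generic:theorem}).

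The counterexample is elementary. The other results rest on an idea of Avigad and Iovino \cite{avigad:iovino}: a limiting process that has no uniform rate of convergence still obeys uniform finitary bounds, provided that it converges in every ultraproduct. Two such processes occur here. One splits the space according to the algebraic relations that a tuple satisfies, and relations of ever higher degree may keep appearing. The other builds a unitary equivalence one partial isometry at a time. In a single matrix algebra, the errors made at one stage interfere with the later ones. In an ultraproduct every stage is exact, and both processes converge. Section~\ref{ultraproduct:section} sets up the ultraproducts and proves a law of inertia for them, and Section~\ref{applications:section} derives the three finitary theorems.

The closest earlier work is \cite{elek:grabowski}. From it we borrow the use of mutually orthogonal spaces of the form $\{ f(A) v : \deg f \leq L \}$, an adaptation of the tilings of Ornstein and Weiss \cite{ornstein:weiss}. Ultraproducts in the rank metric are studied in \cite{arzhantseva:paunescu}, and Bauer, Blachar, and Greenfeld \cite{bbg} develop a theory of rank stability for algebras. Bachner \cite{bachner} shows that the linear sofic representations of an amenable domain are all conjugate. The conjugating maps there are arbitrary invertible matrices. We need isometries, so we have to match the Gram matrices of the tiles, and this is where signatures come in. Formula \eqref{mu:eq} is modeled on the classical method of Hermite and Sylvester for counting real solutions of inequalities.

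Like the arguments in \cite{avigad:iovino}, ours are not quantitative. The degrees and tolerances they provide are independent of the size and the norm of the matrices, and of the coefficients of the polynomials, but we obtain no explicit values for them.

\section{Ultraproducts of matrix algebras}
\label{ultraproduct:section}

We work with complex matrices. All the numbered results hold for real ones too, with the same proofs, on reading ``symmetric'' for ``Hermitian'' and ``orthogonal'' for ``unitary.'' Fix $d \geq 1$ and a nonprincipal ultrafilter $\cU$ on $\NN$. We will say that a statement holds for \emph{most} $k$ if it holds on a set in $\cU$.

Avigad and Iovino \cite[Theorem 2.1]{avigad:iovino} prove that if every ultraproduct of members of a collection of sequences in metric spaces converges, then the collection is uniformly metastable. This means that for every $F : \NN \to \NN$ and $\varepsilon > 0$ there is a $b$ such that each sequence in the collection varies by less than $\varepsilon$ on some interval $[m, F(m)]$ with $m \leq b$. To return from ultraproducts to matrices we need only the following simple case.

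\begin{lemma}
\label{uniform:lemma}
Let $\cC_1 \supseteq \cC_2 \supseteq \cdots$ be sets, and let $\theta : \cC_1 \to [0,1]$. Suppose $\lim_{k,\cU} \theta(c_k) = 0$ whenever, for each $m$, most $c_k$ lie in $\cC_m$. Then for every $\varepsilon > 0$ there is an $m$ such that $\theta < \varepsilon$ on $\cC_m$.
\end{lemma}

\begin{proof}
Let $a_m(c) = \theta(c)$ if $m$ is odd and $c \in \cC_m$, and let $a_m(c) = 0$ otherwise. Every ultraproduct of these sequences is eventually $0$. Take the bound $b$ for $F(m) = m+1$. If $c \in \cC_{b+1}$, then $|a_m(c) - a_{m+1}(c)| = \theta(c)$ for all $m \leq b$, so $\theta(c) < \varepsilon$.
\end{proof}

Suppose $\lim_{k,\cU} n_k = \infty$. Let $\cM$ be the ring of sequences $(X_k)$ of $n_k \times n_k$ matrices, modulo those with $\lim_{k,\cU} \rk X_k = 0$. A sequence representing an element of $\cM$ is called a \emph{lift}. The ring operations and the adjoint are Lipschitz in the rank metric, and so are $\iota_+$ and $\iota_-$ on Hermitian matrices. All of these therefore pass to $\cM$. Like any metric ultraproduct, $\cM$ is complete. We will also use the diagonal argument behind countable saturation: given countably many conditions, if each finite set of them can be met for most $k$, then there is one sequence of choices that meets each of them for most $k$.

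Hermitian elements have Hermitian lifts, and invertible elements have invertible lifts. A projection lifts to projections, by taking the eigenspaces of a Hermitian lift for the eigenvalue $1$. If $(U_k)$ lifts a partial isometry, then restricting $U_k$ to $\ker(U_k^* U_k - 1)$ gives a lift by partial isometries. Extending these, we see that unitaries lift to unitaries. If $e \neq 0$ is a projection, then $e \cM e$ is an ultraproduct of the same kind, up to the normalization of the rank, and so is any ring of square matrices over $\cM$. In particular, finitely many orthogonal projections have orthogonal lifts. Passing to lifts shows that for Hermitian $h$:
\begin{itemize}
\item $\sg(s^* h s) = \sg h$ if $s$ is invertible;
\item $\sg h = \sg(he) + \sg(h(1-e))$ if $e$ is a projection commuting with $h$;
\item $\sg(u h u^*) = \sg h$ if $u$ is a partial isometry and $h = h u^* u$.
\end{itemize}

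Multiplication by a scalar, however large, does not increase rank. So $\cM$ is an algebra over the real closed field $K = \RR^\NN / \cU$. Let $\cP = K[x_1, \ldots, x_d]$. An element $f$ of $\cP$ is represented by a sequence $(f_k)$ of real polynomials of bounded degree, with arbitrary coefficients.

A \emph{representation} is a $K$-linear multiplicative map $\pi : \cP \to \cM$ whose values are Hermitian. We do not require the projection $\pi(1)$ to be $1$. If $A_k$ is a $\delta_k$-commuting tuple of size $n_k$ and $\lim_{k,\cU} \delta_k = 0$, then $f \mapsto (f_k(A_k))$ is a unital representation, which we say is \emph{induced} by $(A_k)$. Conversely, given $\pi$, we can lift $\pi(1)$ to projections onto subspaces $V_k$, and the elements $\pi(x_t)$ to tuples $A_k$ acting on $V_k$. Then $(f_k(A_k))$, extended by zero, lifts $\pi(f)$.

Given an ideal $I$ of $\cP$ and a degree $D$, choose a basis of $I \cap \cP_{\leq D}$ and extend it to a basis of $\cP_{\leq D}$. For most $k$, representatives of these bases give a decomposition
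\begin{equation}
\label{complement:eq}
\RR[x]_{\leq D} = I_k \oplus Q_k .
\end{equation}
Sequences from $I_k$ represent the elements of $I \cap \cP_{\leq D}$, and sequences of nonzero elements of $Q_k$ represent elements outside $I$.

Say that $\pi$ and $\rho$ have the \emph{same inertia} if $\sg \pi(f) = \sg \rho(f)$ for all $f \in \cP$. Since $\rk \pi(f) = \sg \pi(f^2)$, they then have the same ranks, the same values of $\iota_\pm$, and the same kernel. The following extension of Sylvester's law is the basis of all our applications.

\begin{theorem}
\label{main:theorem}
For unital representations $\pi$ and $\rho$, the following are equivalent:
\begin{enumerate}
\item $\pi$ and $\rho$ have the same inertia.
\item There is a unitary $u \in \cM$ such that $u \pi(f) u^* = \rho(f)$ for every $f \in \cP$.
\end{enumerate}
\end{theorem}

We begin by describing how to split a representation. If $e$ is a projection commuting with the range of $\pi$, then $f \mapsto \pi(f) e$ is a representation, which we call a \emph{part} of $\pi$ and denote by $\pi e$. A part of a part is again a part.

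Let $g \in \cP$ and $h = \pi(g)$. The pseudoinverses of a Hermitian lift of $h$ define a Hermitian element $h^+$ commuting with $h$, such that $e = 1 - h h^+$ is a projection and $he = 0$. If $c$ commutes with $h$, then $hce = ech = 0$, so $(1-e)ce = ec(1-e) = 0$, and $c$ commutes with $e$. Thus $\pi$ is the sum of the parts
\[
\pi_g^0 = \pi e, \qquad \pi_g^1 = \pi (1-e).
\]
The Hermitian element $s = h + e$ is invertible, and $s^j \pi_g^1(f) s^j = \pi(g^{2j} f)$ for $j \geq 1$. Hence
\begin{equation}
\label{split:eq}
\sg \pi_g^1(f) = \sg \pi(g^{2j} f), \qquad \sg \pi_g^0(f) = \sg \pi(f) - \sg \pi(g^2 f).
\end{equation}

Call $\pi$ \emph{pure} if $\pi \neq 0$ and, for every $f$, $\rk \pi(f)$ is either $0$ or $\rk \pi(1)$. If $\pi$ is nonzero and not pure, there is a $g$ with $0 < \rk \pi(g) < \rk \pi(1)$. Then $\pi_g^0$ is nonzero, and its kernel is strictly larger than that of $\pi$. Since $\cP$ is Noetherian, \emph{finitely many steps $\pi \mapsto \pi_g^0$ lead from any nonzero representation to a pure one.}

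The next lemma is a version of the familiar fact that a sufficiently indefinite system of quadratic forms has a common zero. Its proof combines orthogonality with convexity in the manner of Knill, Laflamme, and Viola \cite{klv}.

\begin{lemma}
\label{zero:lemma}
Let $H_1, \ldots, H_T$ be Hermitian operators on a finite-dimensional inner product space. Suppose every nontrivial real linear combination of them has more than $T(T+1)^2$ positive eigenvalues. Then there is a unit vector $z$ such that $\langle H_i z, z \rangle = 0$ for every $i$.
\end{lemma}

\begin{proof}
Let $q(z) = (\langle H_i z, z \rangle)_{i \leq T} \in \RR^T$. If $Y$ is a subspace of codimension at most $T(T+1)^2$, then no linear combination of the $H_i$ is negative definite on $Y$. By separation, $0$ is in the convex hull of the image under $q$ of the unit sphere of $Y$. By Carath\'eodory's theorem, $Y$ contains a set $Z$ of at most $T+1$ unit vectors with $0$ in the convex hull of $q(Z)$.

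Choose such sets $Z_0, \ldots, Z_T$ in turn, each one orthogonal to $z, H_1 z, \ldots, H_T z$ for all $z$ in the earlier sets. This imposes at most $T(T+1)^2$ linear conditions. B\'ar\'any's theorem \cite{barany} says that if each of $T+1$ subsets of $\RR^T$ has $0$ in its convex hull, then so does some selection of one point from each. So there are $z_j \in Z_j$ and $\lambda_j \geq 0$ with $\sum \lambda_j = 1$ and $\sum \lambda_j q(z_j) = 0$. Take $z = \sum \sqrt{\lambda_j}\, z_j$.
\end{proof}

A \emph{link} from $\pi$ to $\rho$ is a partial isometry $u$ such that $u \pi(1) = u$ and $u \pi(f) = \rho(f) u$ for every $f$. A link from a part of $\pi$ to a part of $\rho$ is also a link from $\pi$ to $\rho$.

\begin{lemma}
\label{link:lemma}
If $\pi$ and $\rho$ are nonzero and have the same inertia, there is a nonzero link from $\pi$ to $\rho$.
\end{lemma}

\begin{proof}
By \eqref{split:eq}, $\pi_g^0$ and $\rho_g^0$ have the same inertia for each $g$. So we can assume that $\pi$ and $\rho$ are pure. Let $I$ be their kernel, and let $r = \rk \pi(1) = \rk \rho(1)$. Lift them to tuples $A_k$ on $V_k$ and $B_k$ on $V'_k$. Fix $L \geq 1$, and take the decomposition \eqref{complement:eq} with $D = 4L$. Dropping the index $k$, we have the following for most $k$.
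\begin{enumerate}
\item[(a)] There are subspaces $G \subseteq V$ and $G' \subseteq V'$, with codimensions adding up to at most $rn/8$, with these properties. Any two products of at most $4L$ of the $A_t$ that differ only in the order of the factors agree on $G$, and $f(A)$ vanishes on $G$ for $f \in I_k$. The same holds for $B$ on $G'$.
\item[(b)] For every nonzero $f \in Q_k$, the operator $H_f = f(A) \oplus (-f(B))$ on $V \oplus V'$ has at least $7rn/8$ positive eigenvalues.
\item[(c)] $rn/4 > T(T+1)^2$, where $T = \dim Q_k$.
\end{enumerate}
For (a), intersect the kernels of boundedly many operators whose normalized ranks tend to $0$. If (b) failed for most $k$, the counterexamples would represent an $f \notin I$ with $\iota_+(\pi(f)) + \iota_-(\rho(f)) \leq 7r/8$. But this sum is $\rk \pi(f) = r$. Item (c) holds because $T$ is bounded.

For $v \in G$ and $j \leq 4L$, let $S_j(v)$ be the span of the vectors $A^\alpha v$ with $|\alpha| \leq j$. We claim that
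\begin{equation}
\label{doubling:eq}
\dim S_{4L}(v) \leq 4^d \dim S_L(v).
\end{equation}
Order the exponents with $|\alpha| \leq 4L$ by degree and then lexicographically. Call $\alpha$ \emph{new} if $A^\alpha v$ is not in the span of the preceding vectors. If $\alpha$ is not new and $|\alpha| < 4L$, then applying $A_t$ and using (a) shows that raising its $t$th coordinate by one gives an exponent that is not new. So the set of new exponents is closed under lowering coordinates. The map $\alpha \mapsto \lfloor \alpha/4 \rfloor$ therefore takes new exponents to new exponents of degree at most $L$. It is at most $4^d$-to-one, which proves \eqref{doubling:eq}. Define $S'_j(w)$ for $w \in G'$ in the same way, using $B$.

Now we choose pairs $(v_i, w_i) \in G \oplus G'$ of nonzero vectors in succession, so that
\begin{equation}
\label{moments:eq}
\langle f(A) v_i, v_i \rangle = \langle f(B) w_i, w_i \rangle \quad \text{for all $f \in \RR[x]_{\leq 4L}$},
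\end{equation}
and so that $v_i \perp S_{4L}(v_l)$ and $w_i \perp S'_{4L}(w_l)$ for $l < i$. At any stage, let $W_j = \sum_i S_j(v_i)$ and $W'_j = \sum_i S'_j(w_i)$. For $|\alpha|, |\beta| \leq 2L$, (a) gives
\[
\langle A^\alpha v_i, A^\beta v_l \rangle = \langle v_i, A^{\alpha + \beta} v_l \rangle,
\]
and similarly for $B$. Moreover, $A^{\alpha+\beta}$ agrees with its Hermitian part on $G$. So the spaces $S_{2L}(v_i)$ are mutually orthogonal, as are the spaces $S'_{2L}(w_i)$, and by \eqref{moments:eq} the assignment $A^\alpha v_i \mapsto B^\alpha w_i$ defines an isometry $U$ of $W_{2L}$ onto $W'_{2L}$.

Suppose $\dim W_L \leq rn/4^{d+1}$. By \eqref{doubling:eq}, both $W_{4L}$ and $W'_{4L}$ have dimension at most $rn/4$. So the space
\[
Y = (G \cap W_{4L}^\perp) \oplus (G' \cap (W'_{4L})^\perp)
\]
has codimension at most $5rn/8$ in $V \oplus V'$. By (b), for nonzero $f \in Q_k$ the compression of $H_f$ to $Y$ has at least $rn/4$ positive eigenvalues. By (c) and Lemma~\ref{zero:lemma}, some unit vector $(v,w) \in Y$ satisfies \eqref{moments:eq} for $f \in Q_k$. It also does so for $f \in I_k$, since both sides vanish. Taking $f = 1$ gives $\|v\| = \|w\| \neq 0$, so $(v,w)$ can be the next pair. We can therefore continue until $\dim W_L > rn/4^{d+1}$.

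Choose $j$ with $L \leq j < 2L$ and $\dim W_{j+1} - \dim W_j \leq n/L$. Let $U_0$ be equal to $U$ on $W_{j+1}$ and to $0$ on $W_{j+1}^\perp$. Then $U_0 A_t - B_t U_0$ vanishes on $W_j$. Since $A_t$ is Hermitian and maps $W_j$ into $W_{j+1}$, it maps $W_{j+1}^\perp$ into $W_j^\perp$. So $U_0 A_t - B_t U_0$ maps $W_{j+1}^\perp$ into $U(W_{j+1} \cap W_j^\perp)$. Thus, for most $k$, there is a partial isometry $U_0$ from $V$ to $V'$ with
\[
\rank U_0 \geq rn/4^{d+1}, \qquad \rank(U_0 A_t - B_t U_0) \leq 2n/L \quad (1 \leq t \leq d).
\]
The first bound does not depend on $L$, so the diagonal argument produces a link of normalized rank at least $r/4^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:theorem}]
Clearly (2) implies (1). Assume (1). If $u$ is a link from $\pi$ to $\rho$, then taking adjoints shows that $u^* u$ commutes with $\pi$ and $u u^*$ commutes with $\rho$. The parts $\pi u^* u$ and $\rho u u^*$ have the same inertia, and hence so do the \emph{remainders} $\pi(1 - u^* u)$ and $\rho(1 - u u^*)$. If $u'$ is a link between the remainders, then $u + u'$ is a link from $\pi$ to $\rho$, and $\rk(u + u') = \rk u + \rk u'$.

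Choose $u_1, u_2, \ldots$ so that $u_j$ is a link between the remainders of $u_1 + \cdots + u_{j-1}$, with rank at least half the supremum of the ranks of such links. Then $\sum \rk u_j \leq 1$, so $\sum u_j$ converges in $\cM$ to a link $u$. A link $u'$ between the remainders of $u$ was available at every stage. So $\rk u' \leq 2 \rk u_j$ for every $j$, and $u' = 0$. By Lemma~\ref{link:lemma} the remainders of $u$ vanish, which is to say that $u$ is unitary.
\end{proof}

\section{Applications}
\label{applications:section}

Our first application concerns the distance between unitary orbits. For tuples $A$ and $B$ of the same size, let
\[
\Delta_D(A,B) = \max \{ |\sg f(A) - \sg f(B)| : f \in \RR[x]_{\leq D} \}.
\]
Changing one factor of one monomial at a time shows that
\begin{equation}
\label{lipschitz:eq}
\Delta_D(A,B) \leq c(d,D) \dist(A,B)
\end{equation}
for a constant $c(d,D)$. Of course, $\Delta_D$ is unchanged when either tuple is conjugated by a unitary. For a single Hermitian matrix, the rank distance between unitary orbits is determined by the interlacing of eigenvalues \cite{thompson}. For normal matrices, Glebsky and Rivera \cite{glebsky:rivera} bound it from below by counting eigenvalues in discs. In general we have the following converse to \eqref{lipschitz:eq}.

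\begin{theorem}
\label{orbit:theorem}
For every $d$ and $\varepsilon > 0$ there are $\delta > 0$ and $D$ with the following property. If $A$ and $B$ are $\delta$-commuting tuples of the same size and $\Delta_D(A,B) \leq \delta$, then there is a unitary $U$ such that $\dist(U A U^*, B) < \varepsilon$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{uniform:lemma}. Let $\cC_m$ consist of the pairs of $(1/m)$-commuting tuples with $\Delta_m \leq 1/m$, and let $\theta(A,B) = \min_U \dist(U A U^*, B)$. Take a sequence $(A_k, B_k)$ as in that lemma.

If the sizes are bounded for most $k$, then most of these tuples commute exactly and satisfy $\Delta_2 = 0$. The signature of $\sum_t (x_t - \lambda_t)^2$ determines the multiplicity of $\lambda$ as a joint eigenvalue, so $\theta(A_k, B_k) = 0$ for most $k$. Otherwise, $(A_k)$ and $(B_k)$ induce representations with the same inertia. Lifting the unitary given by Theorem~\ref{main:theorem}, we get $\lim_{k,\cU} \theta(A_k, B_k) = 0$.
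\end{proof}

The second application is a positive answer to the question of Elek and Grabowski under a nondegeneracy hypothesis. Here $\operatorname{tr}$ is the normalized trace.

\begin{theorem}
\label{generic:theorem}
Let $A_k$ be $\delta_k$-commuting tuples of size $n_k$, uniformly bounded in operator norm, with $\delta_k \to 0$ and $n_k \to \infty$. Let $\nu$ be a compactly supported probability measure on $\RR^d$. Suppose that for every $f \in \RR[x]$ we have $\operatorname{tr} f(A_k) \to \int f \, d\nu$, and either $\rk f(A_k) \to 0$ or $\nu\{f = 0\} = 0$. Then there are commuting tuples $B_k$, with joint eigenvalues in the support of $\nu$, such that $\dist(A_k, B_k) \to 0$.
\end{theorem}

\begin{proof}
Choose diagonal tuples $B_k$ whose joint eigenvalues lie in the support of $\nu$ and are asymptotically distributed according to $\nu$. Let $\pi$ and $\rho$ be induced by $(A_k)$ and $(B_k)$. For fixed $g \in \RR[x]$ and $j$, the matrices $g(A_k)^j - (g^j)(A_k)$ are bounded and their normalized ranks tend to $0$. So the eigenvalue distribution of $g(A_k)$ converges to $g_* \nu$, as does that of $g(B_k)$. Let $J$ be the space of real polynomials $g$ with $\rk g(A_k) \to 0$. Each $g \in J$ vanishes on the support of $\nu$, so $\pi$ and $\rho$ both vanish on the $K$-span of $J$.

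Let $f \in \cP_{\leq D}$, and fix a complement $Q$ of $J \cap \RR[x]_{\leq D}$ in $\RR[x]_{\leq D}$. To show that $\sg \pi(f) = \sg \rho(f)$, we can assume that each $f_k$ is a nonzero element of $Q$, and, after rescaling, that it lies in the unit sphere of $Q$. Let $g = \lim_{k,\cU} f_k$. Since $g \notin J$, the measure $g_* \nu$ has no atom at $0$. Both $f_k(A_k) - g(A_k)$ and $f_k(B_k) - g(B_k)$ tend to $0$ in norm along $\cU$, so both signatures are equal to $\int \sign g \, d\nu$.

By Theorem~\ref{main:theorem}, the distance from $A_k$ to the unitary orbit of $B_k$ tends to $0$ along $\cU$. Since $\cU$ was arbitrary, it tends to $0$.
\end{proof}

The dichotomy in the hypothesis holds whenever $\nu$ is absolutely continuous. The theorem also applies to the real and imaginary parts of almost commuting unitaries whose limiting distribution is absolutely continuous on the torus. Indeed, a real polynomial either lies in the ideal generated by the equations of the torus, or vanishes only on a null subset of it. Such unitaries are therefore close to commuting unitaries.

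Without some hypothesis, the conclusion fails.

\begin{theorem}
\label{example:theorem}
For every $n$ there are real symmetric $n \times n$ matrices $A_1$ and $A_2$ with $\rank(A_1 A_2 - A_2 A_1) \leq 2$, such that any commuting Hermitian matrices $B_1$ and $B_2$ satisfy
\[
\rank(A_1 - B_1) + \rank(A_2 - B_2) \geq (n-1)/2.
\]
\end{theorem}

\begin{proof}
Let $A_2 = \operatorname{diag}(1, \ldots, n)$, and define $A_1$ and $C$ by
\[
(A_1)_{jl} = \int_0^1 \frac{dt}{(j+t)(l+t)}, \qquad C_{jl} = \int_0^1 \frac{t \, dt}{(j+t)(l+t)}.
\]
These two are Gram matrices of linearly independent functions, so all three matrices are positive definite. The $(j,l)$ entry of $A_1 A_2 + C$ is $\int_0^1 dt/(j+t)$, so this matrix has rank one. Subtracting its transpose shows that the commutator has rank at most two.

Let $p_t = \rank(A_t - B_t)$ and $p = p_1 + p_2$. Then $B_t$ has at most $p_t$ negative eigenvalues. Diagonalizing simultaneously, we see that $B_1 B_2$ has at most $p$. On the other hand, $B_1 B_2$ differs from $-C$ by a matrix of rank at most $p+1$, so it has at least $n - p - 1$ negative eigenvalues.
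\end{proof}

The matrix $A_1$ is the Loewner matrix of the operator monotone function $\log(s/(s+1))$. The rank two is optimal, since a commutator of Hermitian matrices is skew-Hermitian and has trace zero. It does not help to require only $B_1$ to be Hermitian: it then commutes with the Hermitian part of $B_2$, which is at most twice as far from $A_2$ as $B_2$ is. Taking real and imaginary parts also shows that $A_1 + iA_2$, whose self-commutator has rank at most two, differs from every normal matrix by a matrix of rank at least $(n-1)/8$.

For this pair, $\mu_A(-x_1, -x_2) = -1/2 + O(1/n)$. Our third application shows that every counterexample is of this kind.

\begin{theorem}
\label{criterion:theorem}
For every $d$ and $\varepsilon > 0$ there are $\delta > 0$ and $D$ with the following property. If $A$ is a $\delta$-commuting tuple and
\begin{equation}
\label{criterion:eq}
\mu_A(f_1, \ldots, f_d) \geq -\delta \quad \text{for all $f_1, \ldots, f_d \in \RR[x]_{\leq D}$},
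\end{equation}
then there is a tuple $B$ of commuting Hermitian matrices with $\dist(A,B) < \varepsilon$.
\end{theorem}

Both hypotheses are necessary. If $A$ is within $\varepsilon$ of a commuting tuple, then it is $4\varepsilon$-commuting, and by \eqref{lipschitz:eq} it satisfies \eqref{criterion:eq} with $\delta = c(d, 2dD) \varepsilon$.

The proof takes three lemmas. For a representation $\pi$, define $\mu_\pi(f_1, \ldots, f_m)$ as in \eqref{mu:eq}, using $\sg \pi(f_1^{a_1} \cdots f_m^{a_m})$. Call $\pi$ \emph{positive} if these numbers are nonnegative for all $m \geq 1$ and all $f_1, \ldots, f_m \in \cP$.

\begin{lemma}
\label{decomposition:lemma}
For every representation $\pi$ there is a countable family of orthogonal projections $e_j$, commuting with $\pi$ and with sum $\pi(1)$, such that each $\pi e_j$ is pure. If $\pi$ is positive, each $\pi e_j$ can be taken to be positive.
\end{lemma}

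\begin{proof}
First we show that if $\pi$ is positive, then so are $\pi^0 = \pi_g^0$ and $\pi^1 = \pi_g^1$. Fix $\vec f = (f_1, \ldots, f_m)$. By \eqref{split:eq}, $\mu_{\pi^1}(\vec f) = \mu_\pi(g^2, \vec f) \geq 0$.

For $\pi^0$, let $f_0 = \tau - g^2$, where $\tau \in K$ is positive. Since $\pi^0(g) = 0$, we have $\mu_{\pi^0}(f_0, \vec f) = \mu_{\pi^0}(\vec f)$. Let $F$ be one of the $2^m$ products in \eqref{mu:eq}, and let $a \in \{1,2\}$. Then $\pi^1(f_0^a F)$ is a polynomial in $\tau$ with Hermitian coefficients, and its constant term is congruent to $(-1)^a \pi^1(F)$. Lift the coefficients. A perturbation of sufficiently small norm cannot decrease the number of positive or of negative eigenvalues of a given matrix. So if we choose each $\tau_k > 0$ small enough, then
\[
\iota_\pm \big( \pi^1(f_0^a F) \big) \geq \iota_\pm \big( (-1)^a \pi^1(F) \big)
\]
for all these $F$ and $a$. Since $\rk \pi^1(f_0^a F) \leq \rk \pi^1(F)$, both inequalities are equalities. Hence $\mu_{\pi^1}(f_0, \vec f) = 0$, and $\mu_{\pi^0}(\vec f) = \mu_\pi(f_0, \vec f) \geq 0$.

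Now if $\pi \neq 0$, finitely many splittings produce a pure part. What remains is the sum of the other parts split off along the way, so it is positive if $\pi$ is. Repeat with what remains, transfinitely, taking limits in the rank metric at limit stages. Positivity is preserved under such limits. Each step removes a part of positive rank, so the process exhausts $\pi$ at a countable stage.
\end{proof}

\begin{lemma}
\label{identity:lemma}
Let $\pi$ be a representation, and let $X \subseteq K^d$ be the zero set of its kernel. Suppose $f_1, \ldots, f_m \in \cP$, the numbers $c_j$ are rational, and $\sum_j c_j \sign f_j(\xi) = 0$ for every $\xi \in X$. Then $\sum_j c_j \sg \pi(f_j) = 0$.
\end{lemma}

\begin{proof}
Passing to a part of $\pi$ can only shrink $X$, so by Lemma~\ref{decomposition:lemma} we can assume that $\pi$ is pure, with kernel $I$. For $f \notin I$, the element $\pi(f)$ is invertible in $\pi(1) \cM \pi(1)$. So $I$ is prime, and $\pi$ extends to the fraction field $E$ of $\cP/I$, still with Hermitian values. Discard the $f_j$ that lie in $I$. After clearing denominators, repeating terms, and changing signs, we can assume that every $c_j$ is $1$.

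Given an ordering of $E$, its real closure is a real closed extension of $K$. By Tarski's transfer principle, there is a $\xi \in X$ at which the $f_j$ have the signs that the ordering gives them. So the diagonal quadratic form $\langle f_1, \ldots, f_m \rangle$ has signature zero at every ordering of $E$. Pfister's local-global principle \cite[Chapter VIII, Theorem 3.2]{lam} says that for such a form, the orthogonal sum of some number $N \geq 1$ of copies is hyperbolic, that is, congruent over $E$ to $\langle 1, -1, \ldots, 1, -1 \rangle$. Applying $\pi$ entrywise turns transposes into adjoints, and gives a congruence of Hermitian matrices over $\pi(1) \cM \pi(1)$. Hence $N \sum_j \sg \pi(f_j) = 0$.
\end{proof}

The indicator of $\{f > 0\}$ is $(\sign f + \sign f^2)/2$. So Lemma~\ref{identity:lemma} implies that $\mu_\pi(f_1, \ldots, f_m)$ depends only on the set $\{\xi \in X : f_1(\xi) > 0, \ldots, f_m(\xi) > 0\}$, and vanishes if this set is empty. By the theorem of Br\"ocker and Scheiderer \cite[Theorem 6.5.1]{bcr}, over any real closed field $K$, a subset of $K^d$ defined by finitely many simultaneous strict polynomial inequalities can be defined by $d$ of them. Therefore \emph{$\pi$ is positive as soon as $\mu_\pi(f_1, \ldots, f_d) \geq 0$ for all $f_1, \ldots, f_d \in \cP$.}

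The last lemma uses two standard tools. The first is the theorem of Vapnik and Chervonenkis \cite{vc}. Given $T$ and $\eta > 0$, the following holds for all sufficiently large $m$ and every Borel probability measure on $\RR^T$: with probability at least $3/4$, an independent sample of size $m$ gives every open half-space a frequency within $\eta$ of its measure. The second is the minimax theorem \cite{fan}. If $\Psi(\nu, \lambda)$ is real-valued and affine in each variable, $\nu$ ranges over a convex set, $\lambda$ ranges over a compact convex set, and $\Psi$ is lower semicontinuous in $\lambda$, then $\sup_\nu \min_\lambda \Psi = \min_\lambda \sup_\nu \Psi$.

\begin{lemma}
\label{model:lemma}
If $\pi$ is unital, pure, and positive, then some sequence of real diagonal tuples induces a representation with the same inertia as $\pi$.
\end{lemma}

\begin{proof}
Let $(A_k)$ induce $\pi$, let $I$ be the kernel of $\pi$, and let $X$ be the zero set of $I$. We first show that for any $f_1, \ldots, f_m \in \cP \setminus I$ there is a $\xi \in X$ such that
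\begin{equation}
\label{point:eq}
\frac{1}{m} \sum_{j=1}^m \Big( 1_{f_j(\xi) > 0} + \iota_-(\pi(f_j)) \Big) \geq 1.
\end{equation}
For $\sigma \in \{\pm 1\}^m$, let $p_\sigma = \mu_\pi(\sigma_1 f_1, \ldots, \sigma_m f_m) \geq 0$. Each $\pi(f_j)$ is invertible, so square factors do not affect signatures, and
\[
p_\sigma = 2^{-m} \sum_{S \subseteq \{1, \ldots, m\}} \Big( \prod_{j \in S} \sigma_j \Big) \sg \pi \Big( \prod_{j \in S} f_j \Big).
\]
It follows that $\sum_\sigma p_\sigma = 1$ and $\sum_\sigma \sigma_j p_\sigma = \sg \pi(f_j)$. Thus $(p_\sigma)$ is a probability distribution under which $\sigma_j = 1$ has probability $1 - \iota_-(\pi(f_j))$. Choose $\sigma$ with $p_\sigma > 0$ and at least the expected number of positive entries. By Lemma~\ref{identity:lemma}, there is a $\xi \in X$ with $\sign f_j(\xi) = \sigma_j$ for every $j$. This proves \eqref{point:eq}.

Fix $D$ and $\eta > 0$, and take the decomposition \eqref{complement:eq}. Let $X_k \subseteq \RR^d$ be the zero set of $I_k$, and let $\Sigma_k$ be the unit sphere of $Q_k$. For $\xi \in X_k$ and $f \in \Sigma_k$, set
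\[
\Phi_k(\xi, f) = 1_{f(\xi) > 0} + \iota_-(f(A_k)).
\]
This is lower semicontinuous in $f$. Choose $m \geq \eta^{-2}$ so that the theorem of Vapnik and Chervonenkis applies to all samples of size at least $m$, with $T = \dim \RR[x]_{\leq D}$. For most $k$ we have $n_k \geq m$, and for all $f_1, \ldots, f_m \in \Sigma_k$ there is a $\xi \in X_k$ with $\frac{1}{m} \sum_j \Phi_k(\xi, f_j) \geq 1 - \eta$. Otherwise, the counterexamples would represent elements of $\cP \setminus I$ violating \eqref{point:eq}. Fix such a $k$.

Let $\lambda$ be a Borel probability measure on $\Sigma_k$. For each $\xi$, the condition $f(\xi) > 0$ defines an open half-space of polynomials. So we can choose a sample $f_1, \ldots, f_m$ that approximates all the numbers $\lambda\{f : f(\xi) > 0\}$ to within $\eta$, and, by Chebyshev's inequality, also approximates the mean of $\iota_-(f(A_k))$ to within $\eta$. Hence $\int \Phi_k(\xi, f) \, d\lambda(f) \geq 1 - 3\eta$ for some $\xi \in X_k$. The measures $\lambda$ form a weak* compact convex set. By the minimax theorem, there is a finitely supported probability measure $\nu$ on $X_k$ with $\int \Phi_k(\xi, f) \, d\nu(\xi) \geq 1 - 4\eta$ for every $f \in \Sigma_k$. In particular,
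\[
\nu\{f > 0\} \geq \iota_+(f(A_k)) - 4\eta \quad \text{for every $f \in Q_k$}.
\]
The sets $\{f > 0\}$ are preimages of open half-spaces under $\xi \mapsto (\xi^\alpha)_{|\alpha| \leq D}$. Sampling $n_k$ points from $\nu$ and using them as joint eigenvalues, we obtain a diagonal tuple $B_k$ such that $f(B_k) = 0$ for $f \in I_k$, and $\iota_\pm(f(B_k)) \geq \iota_\pm(f(A_k)) - 5\eta$ for $f \in Q_k$.

Let $\rho$ be induced by $(B_k)$, and let $f \in \cP_{\leq D}$. If $f \in I$, then $\rho(f) = \pi(f) = 0$. Otherwise $\iota_+(\pi(f)) + \iota_-(\pi(f)) = 1$, and the last inequalities give $|\sg \rho(f) - \sg \pi(f)| \leq 10\eta$. Applying this to a sequence $(f_k)$ attaining the maximum in the definition of $\Delta_D$, we get $\lim_{k,\cU} \Delta_D(A_k, B_k) \leq 10 \eta$. Since $D$ and $\eta$ were arbitrary, the diagonal argument gives one sequence of diagonal tuples for which this limit is $0$ for every $D$.
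\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion:theorem}]
We use Lemma~\ref{uniform:lemma} again. Let $\cC_m$ consist of the tuples satisfying the hypotheses with $\delta = 1/m$ and $D = m$, and let $\theta(A)$ be the distance from $A$ to the commuting Hermitian tuples. Take a sequence $(A_k)$ as in that lemma. If the sizes are bounded for most $k$, then most $A_k$ commute. Otherwise, $(A_k)$ induces a unital representation $\pi$ with $\mu_\pi(f_1, \ldots, f_d) \geq 0$ for all $f_1, \ldots, f_d \in \cP$. As we observed after Lemma~\ref{identity:lemma}, $\pi$ is then positive.

Decompose $\pi$ into pure positive parts $\pi e_j$ by Lemma~\ref{decomposition:lemma}. Given $\eta > 0$, choose finitely many of the $e_j$ with total rank greater than $1 - \eta$, and lift them to projections onto mutually orthogonal subspaces $V_{j,k}$. Apply Lemma~\ref{model:lemma} and Theorem~\ref{main:theorem} in each $e_j \cM e_j$, and lift the resulting unitary. This shows that $\pi e_j$ is induced by commuting Hermitian tuples on the spaces $V_{j,k}$. Let $B_k$ be their direct sum, extended by zero. Then $B_k$ is a commuting Hermitian tuple, and $\lim_{k,\cU} \dist(A_k, B_k) \leq \eta$. Hence $\lim_{k,\cU} \theta(A_k) = 0$.
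\end{proof}

For $d = 2$, condition \eqref{criterion:eq} can be replaced by
\[
\iota_-((fg)(A)) \leq \iota_-(f(A)) + \iota_-(g(A)) + \delta \quad \text{for all $f, g \in \RR[x]_{\leq D}$},
\]
which is the inequality that fails in Theorem~\ref{example:theorem}. Indeed, the proof uses \eqref{criterion:eq} only to show that $\pi$ is positive, and Lemma~\ref{identity:lemma} gives
\[
2 \mu_\pi(f,g) = \iota_-(\pi(-f g^2)) + \iota_-(\pi(-f^2 g)) - \iota_-(\pi(f^3 g^3)).
\]

Finally, Elek and Grabowski allow each matrix to be either Hermitian or unitary. This case reduces to the one we have treated. Given a complex unitary $U$, choose $\omega$ on the unit circle and outside its spectrum, and replace $U$ by the Hermitian matrix
\[
i(\omega + U)(\omega - U)^{-1} = -i + 2i\omega(\omega - U)^{-1}.
\]
This Cayley transform and its inverse preserve the ranks of commutators and of differences. A unitary $U'$ may have $\omega$ as an eigenvalue, but with multiplicity at most $\rank(U - U')$. Changing that eigenvalue to $-\omega$ preserves commutation and at most doubles the distance to $U$. So the distance from a family to the commuting families of the same type agrees, up to a factor of two, with the distance from its transform to the commuting Hermitian tuples. Theorem~\ref{example:theorem} thus gives unitary and mixed counterexamples as well, and Theorem~\ref{criterion:theorem} determines, for every such family, whether the type can be preserved.

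\end{document}
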